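\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mS}{\mathcal S}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\mZ}{\mathcal Z}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sss}{ss}
\DeclareMathOperator{\rsupp}{rsupp}
\DeclareMathOperator{\csupp}{csupp}

\title{The geometry of matrix rank-metric codes via generator matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

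\begin{document}

\begin{abstract}
We give a short proof, over an arbitrary field, of the correspondence of Alfarano, Borello and Neri between nondegenerate matrix rank-metric codes and systems. We read a generator tensor as a matrix with vector entries, whose rows span the code and whose columns span the system. Equivalence of codes and equivalence of systems then become the same relation on the same set of matrices, so that no inverse map has to be constructed. The metric part of the correspondence is the associativity of the matrix product.
\end{abstract}

\maketitle

\section*{Introduction}

A generator matrix can be read in two ways. Its rows span a code, while its columns form a geometric object whose hyperplane sections record the weights of the codewords. In the Hamming metric this object is a projective system \cite{TV}. For rank-metric codes that are linear over an extension field it is a $q$-system \cite{Ran}.

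The matrix codes of Delsarte \cite{Del} need not be linear over an extension field. Their geometric counterparts, called column- and row-systems, were introduced by Alfarano, Borello and Neri \cite{ABN} by means of the generator tensors of \cite{BNRS}. According to \cite{ABN}, Byrne and Sheekey arrived at the same definition independently. The main result of \cite{ABN}, its Theorem~3.6, is a bijection between equivalence classes of column-nondegenerate codes and of column-systems, which preserves the parameters. This viewpoint has since been applied to intersecting codes \cite{BSV}.

The underlying operation has a longer history. Knuth \cite{Knu} permuted the three indices of the tensor of a semifield, and Rossmann \cite{Ros} extended these permutations to duality functors on module representations. Closest to the correspondence is the duality of operator spaces used by de Seguins Pazzis; see \cite[Section~3]{dSP1} and \cite[Section~5]{dSP2}. In another language, it already gives the bijection for codes that are both column- and row-nondegenerate.

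\medskip

\textbf{Our contribution.} We prove the correspondence in full, including the formulas for supports and ranks and the version for row-systems; see Theorem~\ref{thm:main} and Corollary~\ref{cor:row}. The arguments of \cite{ABN} and \cite{dSP2} pass from one side to the other and then come back, through an inverse map or a double dual. We avoid this round trip by showing that the two sides are the same quotient of one set of matrices. The equation
\[
G'=PG^AQ
\]
expresses equivalence of codes when read by rows, and equivalence of systems when read by columns. It settles at once the independence of all choices and the injectivity of the correspondence. No tensor products, adapted bases or extension fields are needed. A detailed comparison is given in Remark~\ref{rem:comparison}.

The ingredients are standard, and we claim only the simplification obtained by combining them. Taking the row span and the column span of one matrix is the idea behind $q$-systems \cite{Ran}. Generator matrices with vector entries are customary for additive codes, and a column-system is viewed inside $\F_{q^m}^k$ in one of the proofs of \cite{BSV}. The kernel computation in our last step also occurs, in tensor notation, in the proof of \cite[Lemma~3.15]{ABN}. None of our proofs relies on a cited result.

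\medskip

\textbf{Outline.} Section~\ref{sec:background} contains the definitions. In Section~\ref{sec:main} we prove the correspondence, and in Section~\ref{sec:identities} we deduce from it the incidence identities over finite fields.

\section{Background and notations}\label{sec:background}

In what follows,
\[
\boxed{\K\text{ is an arbitrary field and }k,m,n\text{ are positive integers.}}
\]
The definitions in this section are those of \cite{ABN}.

\begin{notation}
Elements of $\K^N$ are row vectors, and $\perp$ refers to the standard inner product. Thus $\dim\mU^\perp=N-\dim\mU$ for every subspace $\mU$, and the hyperplanes are the spaces $u^\perp$ with $u\neq0$. For a space of matrices $\mZ$, we write $\rsupp(\mZ)$ for the sum of the row spaces of its elements and $\csupp(\mZ)$ for the sum of their column spaces. We let $\mZ_{\rm c}(\mV)$ be the space of those $Z\in\mZ$ whose column space lies in $\mV$. By definition,
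\begin{equation}\label{eq:defs}
\begin{aligned}
\rsupp(\mZ)^\perp&=\{v\,:\,Zv^\top=0\text{ for all }Z\in\mZ\},\\
\mZ_{\rm c}(\mU^\perp)&=\{Z\in\mZ\,:\,uZ=0\text{ for all }u\in\mU\}.
\end{aligned}
\end{equation}
\end{notation}

\begin{definition}
An $[m\times n,k,d]_\K$ \textbf{code} is a $k$-dimensional subspace $\mC\subseteq\K^{m\times n}$ whose nonzero elements have minimum rank $d$. It is \textbf{column-nondegenerate} if no nonzero $v\in\K^n$ satisfies $Mv^\top=0$ for all $M\in\mC$.\footnote{In \cite{ABN} one asks that no $Q\in\GL_n(\K)$ make a fixed column of $MQ$ vanish for all $M\in\mC$. This is the same condition, since the columns of invertible matrices are exactly the nonzero vectors.} It is \textbf{row-nondegenerate} if $\mC^\top$ is column-nondegenerate. The codes \textbf{equivalent} to $\mC$ are the $A^\top\mC Q$ with $A\in\GL_m(\K)$ and $Q\in\GL_n(\K)$.
\end{definition}

\begin{definition}
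An $[m\times n,k,d]_\K$ \textbf{column-system} is an $n$-dimensional subspace $\mS\subseteq\K^{k\times m}$ such that $\csupp(\mS)$ lies in no hyperplane, that is, no nonzero $u\in\K^k$ satisfies $uX=0$ for all $X\in\mS$. Here
\[
d=n-\max_{u\neq0}\dim\mS_{\rm c}(u^\perp).
\]
The column-systems \textbf{equivalent} to $\mS$ are the $P\mS A$ with $P\in\GL_k(\K)$ and $A\in\GL_m(\K)$. An $[m\times n,k,d]_\K$ \textbf{row-system} is the transpose of an $[n\times m,k,d]_\K$ column-system, and two row-systems are equivalent when their transposes are.
\end{definition}

We write $[\mC]$ and $[\mS]$ for equivalence classes, and we drop $d$ when it is not prescribed.

\begin{definition}
Let $T=(t_{ihj})\in\K^{k\times m\times n}$. Its \textbf{slice spaces}
\[
\sss_1(T)\subseteq\K^{m\times n},\qquad \sss_2(T)\subseteq\K^{k\times n},\qquad \sss_3(T)\subseteq\K^{k\times m}
\]
are spanned by the matrices obtained by fixing $i$, $h$ and $j$, respectively. We call $T$ a \textbf{generator tensor} of an $[m\times n,k]_\K$ code $\mC$ if $\sss_1(T)=\mC$.
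\end{definition}

\section{The correspondence between codes and systems}\label{sec:main}

We first rewrite tensors as matrices over the alphabet $W:=\K^m$.

\begin{notation}\label{not:G}
We regard an $m\times n$ matrix as the row of its $n$ columns, and a $k\times m$ matrix as the column of its $k$ rows. In this way $\K^{m\times n}=W^{1\times n}$ and $\K^{k\times m}=W^{k\times1}$. We identify a tensor $T=(t_{ihj})$ with the matrix
\[
G=(g_{ij})\in W^{k\times n},\qquad g_{ij}:=(t_{i1j},\ldots,t_{imj}).
\]
Matrices over $\K$ multiply $G$ on either side by the usual rule, and this product is associative. The $\K$-spans of the rows and of the columns of $G$ are
\[
\boxed{\mC(G):=\{uG:u\in\K^k\}=\sss_1(T),\qquad \mS(G):=\{Gv^\top:v\in\K^n\}=\sss_3(T).}
\]
For $A\in\GL_m(\K)$ we put $G^A:=(g_{ij}A)$. This replaces each row $M\in\K^{m\times n}$ of $G$ by $A^\top M$, and each column $X\in\K^{k\times m}$ by $XA$. Hence, for $P\in\GL_k(\K)$ and $Q\in\GL_n(\K)$,
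\begin{equation}\label{eq:action}
A^\top\mC(G)Q=\mC(G^AQ),\qquad P\mS(G)A=\mS(PG^A).
\end{equation}
\end{notation}

The next statement comprises \cite[Theorem~3.6]{ABN} and the formulas of \cite[Lemmas~3.5 and~3.15]{ABN}.

\begin{theorem}\label{thm:main}
The assignment $[\mC]\mapsto[\sss_3(T)]$, where $T$ is any generator tensor of $\mC$, is a well-defined bijection from the classes of column-nondegenerate $[m\times n,k,d]_\K$ codes to the classes of $[m\times n,k,d]_\K$ column-systems.

Moreover, let $G$ be the matrix of $T$ and let $\mS=\sss_3(T)$. For every subspace $\mU\subseteq\K^k$, the subcode $\mU G:=\{uG:u\in\mU\}$ satisfies
\begin{gather}
\boxed{\rsupp(\mU G)^\perp=\{v\in\K^n\,:\,Gv^\top\in\mS_{\rm c}(\mU^\perp)\},}\label{eq:support}\\
\boxed{\dim\rsupp(\mU G)=n-\dim\mS_{\rm c}(\mU^\perp).}\label{eq:dim}
\end{gather}
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of matrices in $W^{k\times n}$ with $\K$-linearly independent rows and $\K$-linearly independent columns.

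\smallskip
\textit{Step 1: the same matrices.} Let the rows of $G$ be a basis of a code $\mC$. Then $Mv^\top=0$ for all $M\in\mC$ exactly when $Gv^\top=0$. So $\mC$ is column-nondegenerate if and only if $G\in\Omega$. Likewise, let the columns of $G$ be a basis of a space $\mS$. Then $uX=0$ for all $X\in\mS$ exactly when $uG=0$. So $\mS$ is a column-system if and only if $G\in\Omega$. Thus $\Omega$ consists of all generator tensors of column-nondegenerate codes, and the maps
\[
G\longmapsto[\mC(G)],\qquad G\longmapsto[\mS(G)]
\]
send $\Omega$ onto the classes of such codes and onto the classes of column-systems.

\smallskip
\textit{Step 2: the same equivalence.} Two bases of a vector space differ by an invertible matrix. Hence $G'\in\Omega$ has the same row span as $H\in W^{k\times n}$ exactly when $G'=PH$ for some $P\in\GL_k(\K)$, and the same column span exactly when $G'=HQ$ for some $Q\in\GL_n(\K)$. By \eqref{eq:action}, for $G,G'\in\Omega$ we obtain
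\[
[\mC(G')]=[\mC(G)]\iff G'=PG^AQ\text{ for some invertible }P,A,Q\iff[\mS(G')]=[\mS(G)].
\]
The two surjections of Step 1 therefore have the same fibers, which means that $[\mC(G)]\mapsto[\mS(G)]$ is a well-defined bijection.

\smallskip
\textit{Step 3: the same distance.} Let $G\in\Omega$ and $\mS=\mS(G)$. In view of \eqref{eq:defs}, Eq.~\eqref{eq:support} follows from
\[
(uG)v^\top=u(Gv^\top).
\]
Since $v\mapsto Gv^\top$ is an isomorphism $\K^n\to\mS$, taking dimensions gives \eqref{eq:dim}. For $\mU=\langle u\rangle$ this reads $\rk(uG)=n-\dim\mS_{\rm c}(u^\perp)$. Taking the minimum over $u\neq0$ shows that $\mC(G)$ and $\mS$ have the same parameter $d$.
\end{proof}

\begin{corollary}\label{cor:row}
The assignment $[\mC]\mapsto[\sss_2(T)^\top]$ is a well-defined bijection from the classes of row-nondegenerate $[m\times n,k,d]_\K$ codes to the classes of $[m\times n,k,d]_\K$ row-systems.
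\end{corollary}

\begin{proof}
Exchanging the last two indices of $T$ gives a generator tensor $T'$ of $\mC^\top$ with $\sss_3(T')=\sss_2(T)$. The assignment is thus the bijection of Theorem~\ref{thm:main} for $[n\times m,k,d]_\K$ codes, preceded and followed by transposition. Both transpositions are bijections that respect equivalence and $d$.
\end{proof}

\begin{example}
Write the elements of $W=\F_2^3$ as binary words. The $[3\times3,4,2]_{\F_2}$ code of \cite[Example~3.8]{ABN} and its column-system $\mS$ are the row span and the column span of
\[
G=\begin{pmatrix}
101&001&000\\
001&001&101\\
010&001&001\\
001&011&001
\end{pmatrix}.
\]
For $u=(1,0,1,0)$ we get $uG=(111,000,001)$. The only nontrivial linear relation among these three entries is $v=(0,1,0)$. This says both that $uG$ has rank $2$ and that $\mS_{\rm c}(u^\perp)$ is spanned by the second column of $G$.
\end{example}

\begin{remark}\label{rem:comparison}
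We compare the proof above with the two earlier routes.
\begin{enumerate}
\item In \cite{ABN}, independence of the representative and independence of the generator tensor are checked separately. An inverse map is then introduced. It must also be shown to be well defined, and both compositions must be computed; these verifications are left to the reader. Step~2 replaces all of them. The rank formula used there, \cite[Lemma~3.5]{ABN}, is proved by completing a basis of $\mS_{\rm c}(u^\perp)$, changing the tensor accordingly, and transporting two subspaces back to the original coordinates. Step~3 involves no change of coordinates.

\item The duality of \cite{dSP1,dSP2} sends $\mC$ to the space of evaluation maps $M\mapsto Mv^\top$ in $\mathrm{Hom}(\mC,\K^m)$. To obtain the bijection in this way, one checks that the dual inherits nondegeneracy and that equivalent spaces have equivalent duals. One then identifies the double dual with the original space, and passes from operator spaces with varying domains back to matrices. Steps~1 and~2 correspond to the first two checks. Because Step~2 is symmetric and takes place in one fixed set of matrices, the last two are not needed.
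\end{enumerate}
\end{remark}

\section{Incidence identities over finite fields}\label{sec:identities}

In this section $\K=\F_q$, and $\binom{a}{b}_q$ is the number of $b$-dimensional subspaces of $\F_q^a$. The double counting of \cite{ABN} can also be carried out symmetrically in the code and the system.

\begin{corollary}\label{cor:identities}
Let $G$ be the matrix of a generator tensor of a column-nondegenerate $[m\times n,k]_{\F_q}$ code $\mC$, and let $\mS=\mS(G)$. For $0\le t\le k$ and $0\le s\le n$,
\[
\sum_{\substack{\mD\subseteq\mC\\ \dim\mD=t}}\binom{n-\dim\rsupp(\mD)}{s}_q
=\sum_{\substack{\mE\subseteq\mS\\ \dim\mE=s}}\binom{k-\dim\csupp(\mE)}{t}_q .
\]
\end{corollary}

\begin{proof}
Count the pairs of subspaces $\mU\subseteq\F_q^k$ and $\mE\subseteq\mS$, of dimensions $t$ and $s$, with $uX=0$ for all $u\in\mU$ and $X\in\mE$. For fixed $\mU$ the condition is $\mE\subseteq\mS_{\rm c}(\mU^\perp)$. Since $\mD=\mU G$ runs once through the $t$-dimensional subcodes, \eqref{eq:dim} gives the left-hand side. For fixed $\mE$ the condition is $\mU\subseteq\csupp(\mE)^\perp$, which gives the right-hand side.
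\end{proof}

\begin{remark}
The right-hand side depends only on $[\mS]$. Taking $s=1$ and multiplying by $q-1$ yields the Delsarte-type identities of \cite[Theorem~3.16]{ABN}. Taking $s=t=1$ and multiplying by $(q-1)^2$ yields \cite[Theorem~3.11]{ABN}. The latter compares the average sizes of the kernels in $\mC$ and in $\mS$; relations of this kind are studied over rings in \cite[Section~5]{Ros}.
\end{remark}

\begin{thebibliography}{10}

\bibitem{ABN}
G.~N. Alfarano, M.~Borello, and A.~Neri.
The geometry of rank-metric codes.
arXiv:2605.19691, 2026.

\bibitem{BSV}
M.~Borello, M.~Scotti, and L.~Vila.
Rank-metric intersecting codes.
arXiv:2611.05059, 2026.

\bibitem{BNRS}
E.~Byrne, A.~Neri, A.~Ravagnani, and J.~Sheekey.
Tensor representation of rank-metric codes.
\textit{SIAM J. Appl. Algebra Geom.}, 3(4):614--643, 2019.

\bibitem{dSP1}
C.~de Seguins Pazzis.
Local linear dependence seen through duality I.
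arXiv:1306.1845, 2013.

\bibitem{dSP2}
C.~de Seguins Pazzis.
Primitive spaces of matrices with upper rank two over the field with two elements.
arXiv:1405.1575, 2014.

\bibitem{Del}
P.~Delsarte.
Bilinear forms over a finite field, with applications to coding theory.
\textit{J. Combin. Theory Ser. A}, 25(3):226--241, 1978.

\bibitem{Knu}
D.~E. Knuth.
Finite semifields and projective planes.
\textit{J. Algebra}, 2:182--217, 1965.

\bibitem{Ran}
T.~H. Randrianarisoa.
A geometric approach to rank metric codes and a classification of constant weight codes.
\textit{Des. Codes Cryptogr.}, 88:1331--1348, 2020.

\bibitem{Ros}
T.~Rossmann.
The average size of the kernel of a matrix and orbits of linear groups, II: duality.
arXiv:1807.01101, 2018.

\bibitem{TV}
M.~A. Tsfasman and S.~G. Vl\u{a}du\c{t}.
\textit{Algebraic-Geometric Codes}.
Kluwer, Dordrecht, 1991.

\end{thebibliography}

\end{document}
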